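\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Mloc}{\mathcal{M}^{\operatorname{loc}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE A short proof of the Lipschitz criterion for optimality of the convex constrained LSE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Prasadan and Neykov showed that in the Gaussian sequence model with a closed convex constraint, the least squares estimator (LSE) is minimax optimal exactly when the local Gaussian width is a suitably Lipschitz function of its center. We give a short proof with explicit constants. A change of measure bounds the variance of the LSE by four times the minimax risk. A comparison of two widths then bounds its bias by the Lipschitz constant, and the same comparison gives the converse. The argument uses Gaussian concentration and needs neither packing sets nor Chatterjee's variational formula. We also recover their entropy formula for the worst case risk, as a two-sided estimate at every noise level.
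\end{abstract}

\tableofcontents

\section{Introduction}

Let $K\subset\RR^n$ be a known closed convex set and let $\sigma>0$. An unknown point $\mu\in K$ is to be estimated from $Y=\mu+\sigma g$, where $g\sim\mathcal N(0,\mathbb I_n)$. The least squares estimator (LSE) is the point of $K$ nearest to the data,
\begin{equation}\label{eq:lse}
\hat\mu=\operatorname*{argmin}_{x\in K}\|Y-x\|^2 .
\end{equation}
We compare its worst case risk $R^2$ with the minimax risk $r^2$:
\[
R^2=\sup_{\mu\in K}\EE\|\hat\mu-\mu\|^2,
\qquad
r^2=\inf_{T}\sup_{\mu\in K}\EE\|T(Y)-\mu\|^2,
\]
where $T$ ranges over measurable maps $\RR^n\to\RR^n$. The LSE is called minimax optimal when $R$ is at most a constant multiple of $r$.

\citet[Theorem 2.18 and Corollary 2.19]{PN} determined when this happens. Write $w_\mu(\eps)$ for the Gaussian width of the part of $K$ within distance $\eps$ of $\mu$. Their criterion is that $\mu\mapsto w_\mu(\eps)$ be Lipschitz with constant of order $\eps/\sigma$ for all $\eps\gtrsim r$. They deduce it from a formula for $R$ in terms of this Lipschitz constant and the local entropy of $K$.

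We reprove both statements, starting from the following idea. The LSE usually lies within distance of order $r$ of its own mean $m$. Suppose that $m$ is at a much larger distance $b$ from $\mu$. Then \eqref{eq:lse} can favor points near $m$ over points near $\mu$ only if the local width at $m$ exceeds that at $\mu$ by about $b^2/(2\sigma)$. A Lipschitz bound allows an excess that is only linear in $b$, so it bounds the bias.

\subsection{Related Literature}

The proof of \citet{PN} passes through the maximizer of $\eps\mapsto\sigma w_\mu(\eps)-\eps^2/2$, around which $\|\hat\mu-\mu\|$ concentrates by a theorem of \citet{Cha}. They locate this maximizer by splitting the width over a local packing \citep[Exercise 2.4.11]{Tal}, using concavity of the width in its center, and treating several regimes separately. None of these steps is needed here. We do keep two elementary observations from those papers: the width is concave in the radius, and a move of the center can be absorbed by enlarging the radius. Lemma \ref{lem:compare} is a version, for medians, of the familiar combination of the least squares inequality with Gaussian concentration \citep{Cha,Bel}.

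That the variance of the LSE is $O(r^2)$, so that only bias can cause suboptimality, was discovered by \citet[Theorem 1]{KPR}. Our strategy builds on their insight. We prove the bound afresh in Lemma \ref{lem:prior}, using a shrunken copy of the LSE as a prior. The change of measure there is the Donsker--Varadhan argument, which \citet{RZ} use to bound selection bias by mutual information. More recently, \citet{PZ} and \citet{Zad} compared least squares with minimax and Bayes estimation for a different purpose, namely to estimate Gaussian widths.

The description of $r$ by local entropy is due to \citet{Ney}. Like \citet{PN}, we cite it in order to pass between $r$ and the entropy. It plays no part in our central result, Theorem \ref{thm:main}.

\subsection{Notation and Definitions}

The norm is Euclidean, $B(x,\eps)$ is the closed ball, and $\lesssim,\gtrsim,\asymp$ hide absolute constants. Let $d\le\infty$ be the diameter of $K$. We exclude the trivial case $d=0$. Projection onto $K$ is $1$-Lipschitz and fixes $\mu$, so $r\le R\le d\wedge\sigma\sqrt n$.

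\begin{definition}[Local Width and Its Lipschitz Constant]
For compact $A\subset\RR^n$ let $w(A)=\EE\max_{a\in A}\langle g,a\rangle$. For $\mu\in K$ and $\eps>0$ let
\[
w_\mu(\eps)=w(B(\mu,\eps)\cap K),
\qquad
\Lambda(\eps)=\sup_{\substack{\nu_1,\nu_2\in K\\ \nu_1\ne\nu_2}}
\frac{w_{\nu_1}(\eps)-w_{\nu_2}(\eps)}{\|\nu_1-\nu_2\|}.
\]
\end{definition}

The function $\eps\mapsto w_\mu(\eps)$ is concave. Indeed, $w$ is monotone and linear under Minkowski combinations, and a convex combination of $B(\mu,s)\cap K$ and $B(\mu,t)\cap K$ lies in $B(\mu,u)\cap K$, where $u$ is the same combination of $s$ and $t$.

We use Gaussian concentration in the following form \citep[Theorems 5.5 and 3.20]{BLM}. If $f\colon\RR^n\to\RR$ is $D$-Lipschitz, then
\begin{equation}\label{eq:conc}
\EE e^{f(g)-\EE f(g)}\le e^{D^2/2}
\qquad\text{and}\qquad
\Var f(g)\le D^2 .
\end{equation}

The next definition is needed only to put the results in the form given by \citet{PN}.

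\begin{definition}[Local Entropy]
Fix a sufficiently large absolute constant $c^*\ge4$. Let $\Mloc(\eps)$ be the largest number of points at pairwise distances greater than $\eps/c^*$ in any set $B(\theta,\eps)\cap K$ with $\theta\in K$. Put
\[
H(\eps)=\sigma\sqrt{\log\Mloc(\eps)},
\qquad
\eps^*=\sup\{\eps>0:\eps\le H(\eps)\}.
\]
\end{definition}

Contracting such a configuration toward $\theta$ shows that $H$ is non-increasing. \citet{Ney} proved that $r\asymp\eps^*\wedge d$ for bounded convex $K$, and that $r\asymp\eps^*$ for unbounded convex $K$. Since $H$ vanishes on $[c^*d,\infty)$, we have $\eps^*\le c^*d$, and so in both cases
\begin{equation}\label{eq:ney}
r\asymp\eps^* .
\end{equation}

\subsection{Organization}

Section \ref{sec:main} contains the whole proof: two lemmas, two inequalities between $R$ and $\Lambda$, and the statements of \citet{PN} as consequences. Section \ref{sec:examples} gives two examples. Appendix \ref{app}, on which nothing else depends, shows that the entropy formula needs only the easy half of \eqref{eq:ney}.

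\section{Main Results}\label{sec:main}

\subsection{Two lemmas on the behavior of the LSE}

The first lemma says that a sub-Gaussian distribution on $K$ cannot be much more spread out than the minimax rate.

\begin{lemma}\label{lem:prior}
Let $X$ be a random point of $K$ with mean $m$, such that $\EE e^{\langle u,X-m\rangle}\le e^{\sigma^2\|u\|^2/2}$ for all $u\in\RR^n$. Then $\EE\|X-m\|^2\le4r^2$.
\end{lemma}

\begin{proof}
Since $K$ is closed and convex, $m\in K$. Translate so that $m=0$. Then $\theta=X/\sqrt2$ lies in $K$. Let $g$ be independent of $X$, and let $T$ be any estimator with finite worst case risk. Condition on $g$ and apply the hypothesis with $u=\sqrt2\,T(\sigma g)/\sigma^2$. Since $2\langle T,\theta\rangle-\|T\|^2=\|\theta\|^2-\|T-\theta\|^2$, this gives
\[
\EE\exp\Big(\frac{\|\theta\|^2-\|T(\sigma g)-\theta\|^2}{\sigma^2}\Big)\le1 .
\]
For fixed $\theta$ and measurable $F\ge0$, shifting the Gaussian density gives
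\[
\EE F(\sigma g)=\EE\big[F(\theta+\sigma g)\,e^{-\langle\theta,g\rangle/\sigma-\|\theta\|^2/(2\sigma^2)}\big].
\]
Applying this conditionally on $\theta$, we obtain
\[
\EE\exp\Big(\frac{\tfrac12\|\theta\|^2-\|T(\theta+\sigma g)-\theta\|^2}{\sigma^2}-\frac{\langle\theta,g\rangle}{\sigma}\Big)\le1 .
\]
By Jensen's inequality the exponent has mean at most zero. As $\EE\langle\theta,g\rangle=0$,
\[
\tfrac14\EE\|X\|^2=\tfrac12\EE\|\theta\|^2\le\EE\|T(\theta+\sigma g)-\theta\|^2\le\sup_{\mu\in K}\EE\|T(\mu+\sigma g)-\mu\|^2 .
\]
Take the infimum over $T$.
\end{proof}

\begin{corollary}\label{cor:var}
For every $\mu\in K$ we have $\EE\|\hat\mu-\EE\hat\mu\|^2\le4r^2$. Moreover, $d\wedge2\sigma\le4r$.
\end{corollary}

\begin{proof}
The map $g\mapsto\langle u,\hat\mu\rangle$ is $\sigma\|u\|$-Lipschitz, so by \eqref{eq:conc} the lemma applies to $X=\hat\mu$. Next, for $0<t<d\wedge2\sigma$, let $X$ be uniform on two points of $K$ at distance $t$. The lemma applies because $\cosh s\le e^{s^2/2}$, and it gives $t\le4r$.
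\end{proof}

The second lemma says that a set which is likely to contain the LSE must have large width.

\begin{lemma}\label{lem:compare}
Fix $\mu\in K$. Let $A$ be a compact set with $\PP(\hat\mu\in A)\ge1/2$, and suppose that $0\le s\le\|a-\mu\|\le t$ for all $a\in A$. Then for every $\eps>0$,
\[
w_\mu(\eps)-w(A)\le\frac{\eps^2-s^2}{2\sigma}+\eps+t .
\]
\end{lemma}

\begin{proof}
The left side is the mean of the $(\eps+t)$-Lipschitz function
\[
f(g)=\max_{x\in B(\mu,\eps)\cap K}\ \min_{a\in A}\ \langle g,x-a\rangle .
\]
For $x\in K$, expanding $\|Y-\hat\mu\|^2\le\|Y-x\|^2$ gives
\[
2\sigma\langle g,x-\hat\mu\rangle\le\|x-\mu\|^2-\|\hat\mu-\mu\|^2 .
\]
Hence $f(g)\le(\eps^2-s^2)/(2\sigma)$ whenever $\hat\mu\in A$, so a median of $f(g)$ obeys the same bound. A mean is within one standard deviation of any median, and by \eqref{eq:conc} the standard deviation is at most $\eps+t$.
\end{proof}

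\subsection{Characterizing the worst case rate of the LSE}

We apply Lemma \ref{lem:compare} twice, first to a ball around $\EE\hat\mu$ and then to a ball around $\mu$.

\begin{theorem}\label{thm:main}
For every closed convex $K$ and every $\sigma>0$:
\begin{enumerate}
\item[(i)] $R\le6\eps+2\sigma\Lambda(\eps)$ for all $\eps\ge4r$;
\item[(ii)] $\sigma\Lambda(\eps)\le10R$ for all $\eps\ge4R$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $d\le4r$, then $\eps\ge d$ in both parts, so $R\le\eps$ and $\Lambda(\eps)=0$. By Corollary \ref{cor:var} we may therefore assume that $\sigma\le2r$.

(i) Fix $\mu\in K$, and put $m=\EE\hat\mu\in K$ and $b=\|m-\mu\|$. By Corollary \ref{cor:var},
\[
\EE\|\hat\mu-\mu\|^2\le b^2+4r^2\le(b+\eps)^2 .
\]
It thus suffices to show that $b\le5\eps+2\sigma\Lambda(\eps)$, and we may assume $b>\eps$. By Corollary \ref{cor:var} and Markov's inequality, $A=B(m,\eps)\cap K$ contains $\hat\mu$ with probability at least $3/4$. Lemma \ref{lem:compare} with $s=b-\eps$ and $t=b+\eps$ yields
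\[
-b\,\Lambda(\eps)\le w_\mu(\eps)-w_m(\eps)\le\frac{2b\eps-b^2}{2\sigma}+3b .
\]
Dividing by $b$ and rearranging gives $b\le2\eps+6\sigma+2\sigma\Lambda(\eps)$. Finally, $6\sigma\le12r\le3\eps$.

(ii) Fix $\mu\in K$. By Markov's inequality, $A=B(\mu,2R)\cap K$ contains $\hat\mu$ with probability at least $3/4$. Lemma \ref{lem:compare} at radius $4R$, with $s=0$ and $t=2R$, yields
\[
w_\mu(4R)-w_\mu(2R)\le\frac{8R^2}{\sigma}+6R\le\frac{20R^2}{\sigma},
\]
because $\sigma\le2R$. By concavity, $w_\mu$ has slope at most $10R/\sigma$ on $[4R,\infty)$. If $\nu\in K$ and $h=\|\nu-\mu\|$, then $B(\nu,\eps)\subset B(\mu,\eps+h)$. So for $\eps\ge4R$,
\[
w_\nu(\eps)-w_\mu(\eps)\le w_\mu(\eps+h)-w_\mu(\eps)\le\frac{10R}{\sigma}\,h .\qedhere
\]
\end{proof}

The optimality criterion can now be read off. It turns out to be enough to test it at one radius.

\begin{corollary}[{\citealp[Corollary 2.19]{PN}}]\label{cor:lip}
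Fix $\sigma$. Then $R\lesssim r$ if and only if $\Lambda(\eps)\lesssim\eps/\sigma$ for all $\eps\gtrsim\eps^*$. Quantitatively:
\begin{enumerate}
\item[(a)] if $R\le ar$, then $\Lambda(\eps)\le5\eps/(2\sigma)$ for all $\eps\ge4ar$;
\item[(b)] if $\Lambda(\eps)\le\ell\eps/\sigma$ for some $\eps\in[4r,ar]$, then $R\le(6+2\ell)ar$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem \ref{thm:main}(ii), and part (b) from Theorem \ref{thm:main}(i). By \eqref{eq:ney}, the threshold may be written with either $r$ or $\eps^*$.
\end{proof}

We turn to the entropy formula. Fix absolute constants $C\ge1$ and $L>0$; \citet{PN} take $C=1+2/c^*$ and $L$ large. Call $\eps>0$ \emph{admissible} if there are distinct\footnote{The condition in \citet{PN} is written with a supremum over all pairs. The pair $\nu_1=\nu_2$ makes the left side of \eqref{eq:adm} zero for every $\eps$, so it has to be left out.} $\nu_1,\nu_2\in K$ with
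\begin{equation}\label{eq:adm}
w_{\nu_1}\Big(\frac{\eps}{c^*}\Big)-w_{\nu_2}\Big(\frac{\eps}{c^*}\Big)
-\frac{C\eps\|\nu_1-\nu_2\|}{\sigma}
+\frac{L}{c^*}\|\nu_1-\nu_2\|\sqrt{\log\Mloc(\eps)}\ge0 .
\end{equation}
Let $\overline\eps(\sigma)$ be the supremum of the admissible $\eps$, and let $\sigma'=4C\sigma/(1-4/c^{*2})$. Below, $R$ always refers to the noise level $\sigma$.

\begin{theorem}[{cf.\ \citealp[Theorem 2.18]{PN}}]\label{thm:entropy}
For every $\sigma>0$ we have $R\asymp\overline\eps(\sigma)$. In particular, $\overline\eps(\sigma)\lesssim R\lesssim\overline\eps(\sigma')$, and if $\overline\eps(\sigma')\lesssim\sigma$ then $R\asymp\sigma\wedge d$.
\end{theorem}

The second sentence is the original statement, without its hypothesis $\overline\eps(\sigma)\gtrsim\sigma$ for the lower bound.

\begin{proof}
Put $\Phi(\eps)=\sigma\Lambda(\eps/c^*)+(L/c^*)H(\eps)$. Dividing \eqref{eq:adm} by $\|\nu_1-\nu_2\|/\sigma$ shows that $\Phi(\eps)\ge C\eps$ if $\eps$ is admissible, and $\Phi(\eps)\le C\eps$ if it is not.

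Recall that $\eps^*\asymp r\le R$. For $\eps\ge\max(4c^*R,2\eps^*)$ we have $\sigma\Lambda(\eps/c^*)\le10R$ by Theorem \ref{thm:main}(ii), and $H(\eps)\le H(2\eps^*)<2\eps^*$. Thus $\Phi(\eps)\lesssim R$ for these $\eps$. It follows that every admissible $\eps$ satisfies $\eps\lesssim R$, so $\overline\eps(\sigma)\lesssim R$.

Conversely, let $\eps>\overline\eps(\sigma)$, so that $\Phi(t)\le Ct$ for all $t\ge\eps$. Then $H(\eps)\le a\eps$ with $a=\max(1,Cc^*/L)$. Since $H$ is non-increasing, this forces $\eps^*\le a\eps$, and hence $r\lesssim\eps$. Theorem \ref{thm:main}(i) at radius $t/c^*$, with $t=\max(\eps,4c^*r)$, gives
\[
R\le6t/c^*+2\Phi(t)\le(6/c^*+2C)\,t\lesssim\eps .
\]
Letting $\eps\downarrow\overline\eps(\sigma)$ proves $R\lesssim\overline\eps(\sigma)$.

The left side of \eqref{eq:adm} increases with $\sigma$, so $\overline\eps(\sigma)\le\overline\eps(\sigma')$. If $\overline\eps(\sigma')\lesssim\sigma$, we conclude that $R\lesssim\sigma\wedge d$, while $R\ge r\ge(\sigma\wedge d)/4$ by Corollary \ref{cor:var}.
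\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Subspaces}

As \citet{PN} observe, the local width of a subspace does not depend on the center. Thus $\Lambda\equiv0$, and Theorem \ref{thm:main}(i) recovers the optimality of linear regression.

\subsection{A cube}

The constant in the condition $\eps\gtrsim\eps^*$ must be large enough. Take $K=[0,n^{-1/2}]^n$ and $\sigma=1$. Then $R\le d=1\le4r$ by Corollary \ref{cor:var}, so the LSE is optimal. If $z$ is the center of the cube, then $K\subset B(z,1/2)$. This gives $r\le1/2$ and $w_z(1/2)=w(K)=\sqrt{n/(2\pi)}$. At the vertex $0$ we have $w_0(1/2)\le\frac12\EE\|g_+\|\le\sqrt{n/8}$, where $g_+$ is the coordinatewise positive part of $g$. Therefore $\Lambda(1/2)\ge0.09\sqrt n$, although $1/2\ge r$.

\section{Discussion}

Theorem \ref{thm:main} gives a formula for the worst case rate that involves no entropy:
\[
\frac R6\le\inf_{\eps\ge4r}\big\{\eps+\sigma\Lambda(\eps)\big\}\le14R .
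\]
In its proof, the constraint $\eps\ge4r$ accounts for the variance of the LSE, and the term $\sigma\Lambda(\eps)$ for any bias beyond that scale. We have not tried to optimize the constants. The other characterizations, the examples and the algorithms of \citet{PN} are outside the scope of this note.

\appendix

\section{The entropy formula without the minimax upper bound}\label{app}

In \eqref{eq:ney}, the bound $\eps^*\lesssim r$ comes from Fano's inequality, and $r\lesssim\eps^*$ is the harder half. The proof of Theorem \ref{thm:entropy} uses the harder half only to invoke Theorem \ref{thm:main}(i), whose proof involves $r$ only through Corollary \ref{cor:var}. To dispense with it, it suffices to prove that corollary with a constant multiple of $\eps^*$ in place of $r$. We do so by a covering argument in the spirit of \citet{KPR}.

For $t<d$, two points of $K$ at distance $t$ show that $H(t)\ge\sigma\sqrt{\log2}$. Hence $\sigma\wedge d\lesssim\eps^*$.

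Next put $v^2=\EE\|\hat\mu-\EE\hat\mu\|^2$, and suppose that $v>\eps^*$. The set $B(\EE\hat\mu,2v)\cap K$ contains $\hat\mu$ with probability at least $3/4$. It is covered by at most $M=\Mloc(2\eps^*)$ balls of radius $2v/c^*\le v/2$. One of these, with center $z$ say, contains $\hat\mu$ with probability at least $1/(2M)$. Since $\|\hat\mu-z\|$ is a $\sigma$-Lipschitz function of $g$, the variance bound in \eqref{eq:conc} and the tail bound implied by \eqref{eq:conc} give
\[
v\le\big(\EE\|\hat\mu-z\|^2\big)^{1/2}\le\EE\|\hat\mu-z\|+\sigma\le\frac v2+\sigma\sqrt{2\log(2M)}+\sigma .
\]
As $\sigma\sqrt{\log M}<2\eps^*$, we get $v\lesssim\eps^*+\sigma$. Also $v\le d$, so $v\lesssim\eps^*+(\sigma\wedge d)\lesssim\eps^*$.

\end{document}
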